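# Lambda Calculus and Universal One-Step Strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the call-by-value and call-by-name probabilistic λ-calculi of Faggian and Ronchi della Rocca each have a computable deterministic strategy which reaches the greatest limit distribution from every term and for *every* set of observations. The strategy contracts one redex at a time and sees only the current term. It can also be made Church–Rosser on pure terms, which answers positively the question of Bergstra and Klop on computable one-step Church–Rosser strategies. For this we bound the height of the term that closes a reduction diagram, independently of the lengths of the reductions.

## I. Introduction

Faggian and Ronchi della Rocca [10] introduced two confluent probabilistic λ-calculi, $\Lambda_\oplus^{\mathtt{cbv}}$ and $\Lambda_\oplus^{\mathtt{cbn}}$. The result of a computation there depends on a *set of observations*, a family of disjoint events whose probability cannot decrease under reduction. For any such family, they prove that each term has a greatest limit distribution.

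Their evaluation theorems, which say how to reach this limit, are less general. In call-by-value (CbV), left reduction reaches it when the term is closed and one observes values. In call-by-name (CbN), head reduction reaches it when one observes head normal forms. Normal forms were left open, and were later treated by Faggian and Guerrieri [9]. Other observations can require quite different behaviour.

**Example 1 (Missed observations).** Let $I=\lambda x.x$ and $\Omega=(\lambda x.xx)(\lambda x.xx)$.

1. In CbV, $z\,\Omega\,(x\oplus y)$ can reach each of the events $\{z\,\Omega\,x\}$ and $\{z\,\Omega\,y\}$ with probability $1/2$. Left reduction loops on $\Omega$ and reaches neither.
2. In both calculi, $\Omega\,(\lambda y.II)$ can reach the event $\{\Omega\,(\lambda y.I)\}$. No strategy that gives priority to surface redexes reaches it.

We prove that a single computable strategy is complete for all observations at once. By a strategy we mean a function from terms to redexes, with no counter, marks or history.

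*Content and Contributions.* In Section IV we construct, for each calculus, a computable *universal* strategy: it converges to the greatest limit distribution for every set of observations, on open and closed terms (Theorem 11).

On pure terms one can ask for more, namely that the evaluations of any two convertible terms meet. Such a strategy is called *Church–Rosser*. In Section VI we construct a computable one-step Church–Rosser strategy for $\beta$, and also for $\beta_v$ (Theorem 20). The proof depends on Section V, where we bound the height of the last corner of a reduction diagram in terms of the two adjacent corners alone (Theorem 15).

Section VII combines the two strategies into one (Theorem 21). Sections II and III give motivation and preliminaries.

*Related Work.* The closest probabilistic results are those of [8]–[10]. Their abstract methods apply to general observations, but the strategies are proved complete for specific ones, such as values or normal forms.

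Bergstra and Klop [3] obtained a computable *many-step* Church–Rosser strategy, and a one-step one without computability. They left open whether both features can be had together; see also [2, Ch. 13]. Non-effective results for abstract systems are reviewed and extended in [7]. For combinatory logic, Statman [17] found a computable one-step cofinal strategy, answering a question of Barendregt, and a Church–Rosser strategy that may also perform expansions. Which of his results carry over to the λ-calculus is Problem 8 of the TLCA list [18]. We know of no earlier computable one-step strategy for the λ-calculus that is Church–Rosser, or even cofinal.

The bounds on confluence diagrams in [11], [12] depend on the lengths of the given reductions, whereas ours does not. We use traversals in the style of Ong [14], and a finiteness theorem from game semantics due to Coquand [6] and Clairambault and Harmer [5]. The idea of fixing a memoryless strategy on growing finite sets goes back to Ornstein [16].

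## II. Background and Motivational Observations

### A. Universality and cofinality

The reducts of a pure term $N$ form an observable event. So if $M\to_\beta^*N$, a universal strategy must lead from $M$ to a reduct of $N$. On pure terms, universality is exactly this classical property, *cofinality*.

The usual way to be cofinal is to contract all existing redexes, and repeat. This needs memory, to tell old redexes from new ones. A function of the current term cannot even be fair: on $\Omega\,\Omega$ it chooses the same redex forever.

### B. Choices are permanent

We define strategies on larger and larger finite sets. The choice made at a term applies at every later visit, so it may lock the evaluation inside a region of the reduction graph. The region can be infinite, so we cannot simply explore it. Our task is to find finite evidence that a choice is harmless.

## III. Technical Preliminaries

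### A. The calculi

Terms, up to α-conversion, are given by $M::=x\mid\lambda x.M\mid MM\mid M\oplus M$. A term is *pure* if it contains no $\oplus$. *Values* are variables and abstractions. *Surface contexts* are
$$\mathbf S::=\square\mid M\mathbf S\mid\mathbf SM\quad(\text{CbV}),\qquad \mathbf S::=\square\mid\lambda x.\mathbf S\mid\mathbf SM\quad(\text{CbN}).$$
We fix either calculus, and in CbV we write $\beta$ for $\beta_v$.

A *β-redex* is an occurrence of $(\lambda x.P)Q$ in any context, where in CbV $Q$ must be a value. Its contraction has one *outcome*, obtained by replacing it with $P[Q/x]$. A *⊕-redex* is an occurrence of $P\oplus Q$ in a surface context $\mathbf S$. Its outcomes are $\mathbf S(P)$ and $\mathbf S(Q)$, each with probability $1/2$. A redex is *surface* if its context is, and *deep* otherwise. We write $\mathbb E_a f$ for the mean of $f$ over the outcomes of the redex $a$.

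A *multidistribution* is a finite multiset $\mathtt m=[p_iM_i]_i$ of weighted terms, of total weight at most 1. We put $\mathtt m(U)=\sum_{M_i\in U}p_i$. A step $\mathtt m\Rightarrow\mathtt n$ contracts at most one redex in each entry, and replaces that entry by its suitably weighted outcomes.

A set of terms is *stable* if it contains all outcomes of its elements. A *set of observations* $\mathtt{Obs}$ is a family of pairwise disjoint stable sets. This is equivalent to the definition in [10], since $U$ is stable exactly when $\mathtt m(U)$ never decreases along $\Rightarrow$. The *limit distribution* of a sequence $\mathtt m_0\Rightarrow\mathtt m_1\Rightarrow\cdots$ maps $U\in\mathtt{Obs}$ to $\sup_n\mathtt m_n(U)$. The pointwise greatest limit distribution from $\mathtt m$ is written $[\![\mathtt m]\!]_{\mathtt{Obs}}$.

**Theorem 2 ([10]).** *In both calculi $\Rightarrow$ is confluent. Moreover, if $\mathtt m\Rightarrow^*\mathtt n$, then $\mathtt n$ can be reached from $\mathtt m$ by surface steps followed by deep steps.*

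### B. Developments

Write $M\Rrightarrow N$ if $N$ results from a complete development of some set of β-redexes of $M$. Write $M^\bullet$ for the result of developing all of them, and $M^{\bullet k}$ for the $k$-th iterate.

We use the finite developments theorem [2, Ch. 11]: developments terminate, and all complete developments of a set give the same term and the same residuals. It applies to CbV because $\beta_v$-steps send $\beta_v$-redexes to $\beta_v$-redexes. It applies to terms with choice by reading $P\oplus Q$ as $zPQ$, for a reserved variable $z$. The following consequences are standard; see, e.g., [15].

**Fact 3.** *If $M\Rrightarrow N$, then $N\Rrightarrow M^\bullet$. If $M\to_\beta^*N$, then $M^\bullet\to_\beta^*N^\bullet$, and $N\to_\beta^*M^{\bullet k}$ for some $k$.*

Call $M$ *recurrent* if $M^\bullet\to_\beta^*M$. By Fact 3 and confluence, every term β-convertible to a recurrent term reduces to it.

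**Lemma 4 (Surface residuals).** *Let $M'$ be an outcome of a surface redex $a$ of $M$.*

1. *If $M\to_\beta N$ contracts a redex other than $a$, then a surface redex of $N$ has an outcome $N'$ with $M'\to_\beta^*N'$.*
2. *If $b\neq a$ is a ⊕-redex of $M$ with outcomes $N_0,N_1$, then $M'$ has a ⊕-redex with outcomes $N'_0,N'_1$, where $N'_c$ is an outcome of a surface redex of $N_c$.*
3. *If $a$ is a ⊕-redex and $M\Rrightarrow N$, then a ⊕-redex of $N$ has an outcome $N'$ with $M'\Rrightarrow N'$.*

*Proof.* In CbV, no redex properly contains a surface redex. Every other redex is therefore disjoint from $a$, or is a deep β-redex inside it.

In CbN, the surface redexes lie on the leftmost branch, and only the lowest can be a ⊕-redex. A β-redex above $a$ contains $a$ in its body. Contracting it applies a substitution to $a$ and leaves $a$ in surface position.

In both cases $a$ has exactly one residual, which is surface. The claims follow because contraction commutes with substitution, using induction on the surface context for (3). ∎

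### C. Strategies and traps

A *strategy* $F$ assigns to each non-normal term one of its redexes. Applying $F$ to all non-normal entries at every step determines one sequence from each $\mathtt m$, the *full $F$-sequence*.

**Definition 5.** A strategy $F$ is *universal* if, for all $\mathtt m$ and $\mathtt{Obs}$, the full $F$-sequence from $\mathtt m$ has limit $[\![\mathtt m]\!]_{\mathtt{Obs}}$. A strategy on pure terms is *Church–Rosser* if the reductions it generates from any two β-convertible terms have a term in common.

A *partial strategy* is defined on a finite set of non-normal terms. It *allows* only the redex $F(M)$ at $M\in\operatorname{dom}F$, and allows every redex at other terms. We write $F[X\mapsto a]$ for its extension by one choice.

A *path* is a finite, possibly empty, sequence of steps, each from a term to one of its outcomes. We write $M\leadsto N$ if there is a path from $M$ to $N$, and ${\uparrow}A$ for the stable set of terms reachable from $A$.

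An *$F$-path*, written $M\leadsto_FN$, uses only allowed redexes. An *$F$-run* is an $F$-path all of whose steps start in $\operatorname{dom}F$. Runs survive every extension of $F$, while paths need not.

Let $R_F(M)=\{N\mid M\leadsto_FN\}$. An *$F$-trap* is a nonempty set $B$ such that $R_F(M)=B$ for all $M\in B$.

**Lemma 6 (Existence of traps).** *Let $Z\neq\emptyset$ be closed under $F$-paths. If every term of $Z$ has an $F$-path to $\operatorname{dom}F$, then $Z$ contains an $F$-trap that meets $\operatorname{dom}F$.*

*Proof.* Choose $Y$ in the finite set $Z\cap\operatorname{dom}F$ with $R_F(Y)$ minimal under inclusion. Any $M\in R_F(Y)$ has an $F$-path to some $Y'\in Z\cap\operatorname{dom}F$. Then $R_F(Y')\subseteq R_F(M)\subseteq R_F(Y)$, and minimality gives equality. ∎

## IV. Asymptotic Completeness for All Observations

### A. Safe partial strategies

Let $U$ be stable and let $F$ be a partial strategy. Let $h_0^F$ be the indicator function of $U$, and put
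$$h^F_{n+1}(M)=\max\big(\{h_n^F(M)\}\cup\{\mathbb E_ah_n^F\mid a\text{ allowed at }M\}\big),\qquad h_U^F=\sup_nh_n^F.$$
Thus $h_U^F(M)$ is the supremum of the probabilities of reaching $U$ with allowed redexes, and $h_U^F(M)\ge\mathbb E_ah_U^F$ for allowed $a$. We omit $F$ when it is empty. In that case
$$h_U(M)=\mathbb E_ah_U\qquad\text{for every redex }a\text{ of }M.\tag{1}$$
Indeed, if $[M]\Rightarrow^*\mathtt n$, confluence gives a common reduct $\mathtt r$ of $\mathtt n$ and of the result of contracting $a$. Hence $\mathtt n(U)\le\mathtt r(U)\le\mathbb E_ah_U$.

A trap $B$ is *good* if every stable set reachable from $B$ by an arbitrary path meets $B$, and hence contains it. We call $F$ *safe* if all its traps are good. The empty partial strategy is safe.

**Lemma 7 (Safety preserves probabilities).** *If $F$ is safe, then $h_U^F=h_U$ for every stable $U$.*

*Proof.* Put $d=h_U-h_U^F\ge0$, and let $\delta$ be the maximum of $d$ on $\operatorname{dom}F$, or 0 if the domain is empty.

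By induction on $n$, $h_n\le h_U^F+\delta$. On $\operatorname{dom}F$ this holds by the choice of $\delta$. Elsewhere it follows from the recursion, since all redexes are allowed. Thus $d\le\delta$ everywhere.

Suppose $\delta>0$, and let $Z=\{M\mid d(M)=\delta\}$. By (1), $d(M)\le\mathbb E_ad$ for every allowed $a$, so $Z$ is closed under $F$-paths. If $M$ has no $F$-path to $\operatorname{dom}F$, then all paths from $M$ are $F$-paths, and $d(M)=0$. So Lemma 6 gives a trap $B\subseteq Z$.

On $B$ we have $h_U>0$ and $h_U^F<1$. Hence $U$ is reachable from $B$ and disjoint from it, contradicting safety. ∎

Taking $U={\uparrow}\{M^\bullet\}$, we see that for safe $F$:
$$\text{for every }M\text{ there is }W\text{ such that }M\leadsto_FW\text{ and }M^\bullet\leadsto W.\tag{2}$$
Such paths can be found by exhaustive search. They give the finite evidence we need.

**Lemma 8 (Criterion for good traps).** *Let $B$ be an $F$-trap with $B\not\subseteq\operatorname{dom}F$. If $Y^\bullet\leadsto W$ for some $Y,W\in B$, then $B$ is good.*

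*Proof.* Let $U$ be a stable set reachable from $B$, and put $U_k=\{M\mid M^{\bullet k}\in U\}$.

*Step 1: each $U_k$ is stable.* By iteration it suffices to treat $k=1$. Let $M^\bullet\in U$. For a β-outcome of $M$, use Fact 3. For a ⊕-outcome $M'$, Lemma 4(3) gives an outcome $N'$ of $M^\bullet$ with $M'\Rrightarrow N'$. Then $N'\in U$ and $N'\Rrightarrow M'^\bullet$, so $M'\in U_1$.

Consequently $U^+=\bigcup_kU_k$ is stable. By Fact 3, it is the set of terms that β-reduce into $U$.

*Step 2: $B\subseteq U^+$.* Let $s(M)$ be the least length of a path of surface steps from $M$ to $U^+$. By Theorem 2, $s(M)$ is finite whenever $U$ is reachable from $M$. We claim:

> (∗) If $s(M)<\infty$ and $b$ is a redex of $M$, then either all outcomes of $b$ have $s\le s(M)$, or some outcome has $s<s(M)$.

We use induction on $s(M)$. The case 0 is the stability of $U^+$. Otherwise, let a shortest path begin with the redex $a$ and the outcome $M'$. The case $b=a$ is immediate, so let $b\ne a$.

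If $b$ is a β-redex with outcome $N$, take $N'$ from Lemma 4(1). The induction hypothesis, applied along $M'\to_\beta^*N'$, gives $s(N')\le s(M')$. Hence $s(N)\le s(M)$. If $b$ is a ⊕-redex, Lemma 4(2) gives $s(N_c)\le s(N'_c)+1$, and we apply the induction hypothesis to $M'$. This proves (∗).

Let $m$ be the minimum of $s$ on $B$. By (∗), the terms of $B$ with $s=m$ are closed under $F$-paths, so $s=m$ throughout $B$. At a term of $B\setminus\operatorname{dom}F$ every redex is allowed. If $m>0$, the first step of a shortest path from that term would stay in $B$ and decrease $s$. Therefore $m=0$.

*Step 3.* Let $k$ be least such that $B$ meets $U_k$. Then $B\subseteq U_k$. If $k>0$, then $Y^\bullet\in U_{k-1}$, so $W\in U_{k-1}$ by stability. This contradicts minimality. Hence $B$ meets $U$. ∎

### B. Extending a safe partial strategy

Let $X\notin\operatorname{dom}F$. A trap of $F[X\mapsto a]$ that does not contain $X$ is already an $F$-trap. To preserve safety, we need only examine the trap containing $X$, if there is one.

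Call $a$ *closing* if there is such a trap and it is contained in $\operatorname{dom}F\cup\{X\}$. This is decidable, since that set is finite.

**Lemma 9 (Extension).** *Given a safe $F$ and a non-normal $X\notin\operatorname{dom}F$, one can compute a redex $a$ such that $F[X\mapsto a]$ is safe.*

*Proof.* By (2), find an $F$-path without repeated terms from $X$ to some $W$ with $X^\bullet\leadsto W$. Suppose it is nonempty and its first redex $a$ is not closing. A trap of $F[X\mapsto a]$ containing $X$ then contains $W$, and is good by Lemma 8. So we choose $a$.

Otherwise $W=X$, or $W$ lies in a trap with $X$. In both cases $X^\bullet\leadsto X$. By Lemma 8, any redex of $X$ that is not closing is then a safe choice.

Finally, suppose all redexes of $X$ are closing. Then $R_F(X)=\bigcup_aR_{F[X\mapsto a]}(X)$ is an $F$-trap, and so is good. Every stable set reachable from $X$ therefore contains $X$, and any choice is safe. ∎

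**Lemma 10 (Progress).** *Given a safe $F$, a term $M$, a finite set $A$ and a rational $q<h_{{\uparrow}A}(M)$, one can compute a safe $F'\supseteq F$ whose run from $M$ reaches ${\uparrow}A$ with probability greater than $q$.*

*Proof.* Put $U={\uparrow}A$. By Lemma 7, $h_n^F(M)>q$ for some $n$. The terms reachable from $M$ by $F$-paths of length at most $n$ form a finite Markov decision process, in which leaving this set counts as failure. In a finite Markov decision process, the maximal probability of reaching a set is attained by a deterministic memoryless scheduler [1, Sec. 10.6].

Hence there are a partial strategy $G\supseteq F$, a finite $T\subseteq U$ and a number $k$ such that the $G$-run from $M$ reaches $T$ within $k$ steps with probability greater than $q$. These conditions are semidecidable, so we can find $G$ and $T$.

Since $G$ may be unsafe, we adopt its choices one at a time. Start with $F'=F$ and $T'=T$. We keep $F'$ safe, with $F'\subseteq G$ and $T'\subseteq U$.

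Suppose some term of $\operatorname{dom}G\setminus(\operatorname{dom}F'\cup T')$ has a $G$-run to $T'$. Among all such terms and runs choose a shortest run, from $X$ to $Y\in T'$. Its intermediate terms lie in $\operatorname{dom}F'$. By (2), find an $F'$-path from $Y$ to some $W$ with $Y^\bullet\leadsto W$.

- If this path visits $X$, or if $G(X)$ is closing for $F'$, then $Y\leadsto X$. So $X\in U$, and we add $X$ to $T'$.
- Otherwise we add $X\mapsto G(X)$ to $F'$. A new trap containing $X$ also contains $Y$ and $W$, and is good by Lemma 8.

The process stops because $\operatorname{dom}G$ is finite. At that point every $G$-run from $M$ to $T$ is an $F'$-run up to its first visit to $T'$. ∎

**Theorem 11 (Universal strategy).** *Both $\Lambda_\oplus^{\mathtt{cbv}}$ and $\Lambda_\oplus^{\mathtt{cbn}}$ have a computable universal strategy.*

*Proof.* The triples $(M,A,q)$ with $q<h_{{\uparrow}A}(M)$ are computably enumerable, since a finite reduction witnesses the inequality. Starting from the empty partial strategy, apply alternately Lemma 10 to the next triple and Lemma 9 to the next non-normal term outside the domain. The union $F$ is a computable strategy.

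Let $U$ be any stable set and let $q<h_U(M)$ be rational. A finite reduction from $M$ puts mass greater than $q$ on a finite set $A\subseteq U$. The triple $(M,A,q)$ is treated at some stage, and ${\uparrow}A\subseteq U$. So the $F$-run from $M$ reaches $U$ with probability $h_U(M)$.

Along the full $F$-sequence from $[p_iM_i]_i$, the mass of $U$ therefore tends to $\sum_ip_ih_U(M_i)$. No sequence exceeds this value. ∎

## V. The Height of Reduction Diagrams

In this section and the next, all terms are pure. The *height* of a term is the number of nodes on a longest branch of its syntax tree.

Two sequences of $\Rrightarrow$-steps from the same term generate a *reduction diagram* [13], [2, Ch. 12]. This is a grid of terms $J(s,t)$, with the given sequences as row $t=0$ and column $s=0$. In each square, developments of two sets $\mathcal F,\mathcal G$ are followed by developments of each other's residuals. Both routes around the square are complete developments of $\mathcal F\cup\mathcal G$.

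To bound the height of the last corner, we pull one of its branches back to $J(0,0)$ and read it as an interaction between the two reductions.

### A. Interaction sequences

Following Coquand [6], an *interaction sequence* consists of moves $0,\dots,R$ and pointers $f(r)\in V(r)$ for $1\le r\le R$. Here the *views* are defined by
$$V(0)=\emptyset,\qquad V(1)=\{0\},\qquad V(r+1)=\{r\}\cup V(f(r)).$$
The *depth* of $r$ is the number of applications of $f$ that lead from $r$ to 0.

**Lemma 12 ([5], [6]).** *There is a computable $\ell$ such that an interaction sequence has at most $\ell(n)$ moves whenever all its views have at most $n$ elements and all its depths are at most $n$.*

We recall a proof in the Appendix. Explicit bounds are studied in [4].

### B. Traversals

A *traversal* of $M$ has three components:

- a sequence $u_0,\dots,u_L$ of nodes of $M$, starting at the root, whose indices we call *times*;
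- for each time $k>0$, a time $p(k)<k$ such that $u_k$ is a child of $u_{p(k)}$;
- a set of disjoint *pairs* of times $(i,j)$, where $i<j$, $u_i$ is an application and $u_j$ is an abstraction.

The *$p$-chain* $k,p(k),p(p(k)),\dots,0$ lists the nodes from $u_k$ up to the root. A pair $(i,j)$ *owns* the times $i$ and $j$. It also owns each time $k$ such that $u_k$ is a variable bound by $u_j$ and $j$ is on the $p$-chain of $k$. Such a time $k$ is a *jump*. We require, for $k<L$:

- **(T1)** If $k$ is a jump owned by $(i,j)$, then $p(k+1)=i$ and $u_{k+1}$ is the right child of $u_i$.
- **(T2)** Otherwise $p(k+1)=k$. If moreover $k$ is the first time of a pair, then $u_{k+1}$ is the left child of $u_k$.

A branch of $M$ is a traversal without pairs.

Let $M\to_\beta N$ contract $(\lambda x.P)Q$. Every node of $N$ is a copy of a node of $M$, its *origin*. To *pull back* a traversal of $N$, replace each node by its origin, keep the pairs, and make two kinds of insertion:

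- Before each visit to the root of the contractum, insert the application and the abstraction of the redex, as a new pair.
- Before each visit to the root of a substituted copy of $Q$, insert the occurrence of $x$ which that copy replaces. If $P=x$, this comes after the new pair.

The function $p$ is then determined by (T1) and (T2).

**Lemma 13 (Pullback).** *The pullback is a traversal of $M$. Old times keep their owners, or remain unowned. Inserted times are owned by new pairs.*

*Proof.* By induction on time, the chain of an old time $k$ is obtained from its chain in $N$ as follows.

- If $u_k$ is outside the contractum, the chain is unchanged.
- If $u_k$ is in the contractum but in no copy of $Q$, its chain contains one visit to the root of the contractum. The pair inserted before that visit is added to the chain.
- If $u_k$ is in a copy of $Q$, the part of the chain in the contractum strictly above that copy is replaced by the application of that pair.

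A variable in a copy of $Q$ can only be bound inside the copy or outside the contractum. So in all three cases a bound variable keeps the time of its binder, and hence its owner.

For the induction step, suppose the traversal of $N$ next visits the child $v$ of a node $u$. In $M$, the child on the same side of the origin of $u$ is the first node inserted before $v$, or the origin of $v$ if nothing is inserted. A new pair leads to the root of $P$. An inserted occurrence of $x$ has the abstraction of the pair described above on its chain, so (T1) leads from it to the root of $Q$. This gives the stated chain for $v$. ∎

Say that a node *belongs* to a redex if it is its application, its abstraction, or a variable bound by that abstraction.

**Lemma 14 (Pullback along developments).** *In the pullback of a traversal $\pi$ along a complete development of $\mathcal F$, the inserted times are exactly those whose node belongs to a redex of $\mathcal F$. The pullback does not depend on the order of the development.*

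*Proof.* Inserted nodes belong to contracted residuals of $\mathcal F$, so their origins belong to redexes of $\mathcal F$. Conversely, a surviving copy of a node that belongs to a redex belongs to a residual of that redex. No residual of $\mathcal F$ is left at the end. This proves the first claim.

The pullback can now be reconstructed from $\pi$ and $\mathcal F$, time by time. The current node tells us whether the time is inserted or is the next time of $\pi$. An inserted application is paired with its left child, which is visited next. Old times are paired as in $\pi$, and an old application is followed by its child on the same side as in $\pi$. After an abstraction or a jump, the next node is forced. The traversal ends at the last time of $\pi$. ∎

### C. The bound

**Theorem 15 (Height of a diagram).** *There is a computable $\varphi$ such that, in any reduction diagram, if $J(\bar s,0)$ and $J(0,\bar t)$ have height at most $n$, then $J(\bar s,\bar t)$ has height at most $\varphi(n)$.*

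*Proof.* Take a longest branch of $J(\bar s,\bar t)$ and pull it back to each $J(s,t)$. By Lemma 14, the result does not depend on the route. Let $\pi$ be the traversal obtained at $J(0,0)$. Its unowned times correspond to the nodes of the branch, so we must bound their number.

*Step 1: two sets of pairs.* The times of the traversal at $J(s,t)$ form a subset $T(s,t)$ of the times of $\pi$. Lemma 14 gives $T(s+1,t+1)=T(s+1,t)\cap T(s,t+1)$, and hence
$$T(\bar s,\bar t)=T(\bar s,0)\cap T(0,\bar t).$$
Let $\mathcal X$ be the set of pairs inserted along row 0, and $\mathcal Y$ the set inserted along column 0. The branch has no pairs, so every pair of $\pi$ lies in $\mathcal X\cup\mathcal Y$.

For a set $\mathcal Z$ of pairs, put $p_{\mathcal Z}(k+1)=k$ if $k$ is owned by a pair of $\mathcal Z$, and $p_{\mathcal Z}(k+1)=p(k+1)$ otherwise. The following two properties hold, and likewise for $\mathcal Y$.

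**(A)** *A $p_{\mathcal X}$-chain contains at most $n$ times not owned by $\mathcal X$.*

The chain crosses each stretch of $\mathcal X$-owned times one time after another. By Lemma 13, (T1) and (T2), its remaining times form a chain of the traversal at $J(\bar s,0)$. That term has height at most $n$.

**(B)** *If $k$ is a jump owned by $(i,j)\in\mathcal X$, then $i$ is on the $p_{\mathcal X}$-chain of $k$.*

The times $i,j$ were adjacent when inserted, and all subsequent insertions are along row 0. So all of $[i,j]$ is owned by $\mathcal X$, and $i$ is on the $p_{\mathcal X}$-chain of $j$.

We now show by induction on $k$ that the $p$-chain of $k$ is contained in its $p_{\mathcal X}$-chain. For a jump $k$ as in (B), this inclusion puts $j$, and hence $i$, on the $p_{\mathcal X}$-chain of $k$. That proves (B) at $k$, and also the inclusion at $k+1$. For every other $k$ we have $p(k+1)=p_{\mathcal X}(k+1)$.

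*Step 2: blocks.* Colour a time *red* if it is owned by $\mathcal X\setminus\mathcal Y$, and *blue* if it is owned by $\mathcal Y\setminus\mathcal X$. Colour the unowned times alternately red and blue. Times owned by $\mathcal X\cap\mathcal Y$ have no colour.

Cut the times into consecutive *blocks* $0,\dots,R$ of alternating colours, so that each block contains a time of its colour and none of the other. There are at least as many blocks as unowned times. Let $c_r$ be the first time of block $r$.

Put $q=p_{\mathcal X\cap\mathcal Y}$. The definitions give
$$\begin{array}{lll}
k\text{ in a red block:}&p_{\mathcal X}(k+1)=k,&p_{\mathcal Y}(k+1)=q(k+1);\\
k\text{ in a blue block:}&p_{\mathcal Y}(k+1)=k,&p_{\mathcal X}(k+1)=q(k+1).
\end{array}\tag{3}$$
By (B), the $q$-chain of any time is contained in both its $p_{\mathcal X}$-chain and its $p_{\mathcal Y}$-chain. By (A), a $p_{\mathcal X}$-chain has at most $n$ blue times, and a $p_{\mathcal Y}$-chain has at most $n$ red times. So a $q$-chain has at most $2n$ coloured times.

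*Step 3: pointers.* For $r\ge1$, follow $q$ from $c_r$ until it next meets the first time of a block. Call this block $f(r)$. Call the times visited, excluding $c_r$, the *link* of $r$.

The time $q(k+1)$ is either $k$ or a time of the same colour as the jump $k$. So the link stays in blocks of the colour of block $r-1$. It contains a time of that colour, because it either follows a coloured jump or covers all of block $r-1$. Successive links lie on one $q$-chain, so every depth for $f$ is at most $2n$.

Consider the $p_{\mathcal X}$-chain of a time in a red block $r$. By (3), it descends to $c_r$. If $r>0$, it then follows the link of $r$ through blue blocks. If also $f(r)>0$, it then enters the red block $f(r)-1$. By induction, the red blocks it meets are exactly those in $V(r+1)$. It meets a blue time between any two of them, so $|V(r+1)|\le n+1$.

Suppose $r<R$. The time $c_{f(r+1)}$ lies in a red block and on the $q$-chain of $c_{r+1}$. It therefore lies on the $p_{\mathcal X}$-chain of $c_{r+1}$, whose next element is in block $r$. Hence $f(r+1)\in V(r+1)$.

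Blue blocks are symmetric. Thus $f$ is an interaction sequence, and Lemma 12 gives $R+1\le\ell(2n)$. Take $\varphi(n)=\ell(2n)$. ∎

## VI. A Computable Church–Rosser Strategy

A Church–Rosser strategy must not form two traps in the same conversion class. We first show that, if two such traps were formed, a bounded search would detect their convertibility.

### A. Separated cycles

Two terms are *$n$-joinable* if they reach a common term by $\Rrightarrow$-steps between terms of height at most $n$. This is decidable, because reduction introduces no free variables.

**Lemma 16 (Separation).** *There is a computable $\psi$ with the following property. Let $M\to_\beta^*N$, where both terms have height at most $n$. Let $B,B'$ be disjoint sets, each containing all one-step reducts of its terms of height greater than $n$. Suppose there are cycles*
$$M\Rrightarrow M^\bullet\to_\beta^*M,\qquad N\Rrightarrow N^\bullet\to_\beta^*N$$
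*whose terms of height greater than $n$ lie in $B$ and in $B'$, respectively. Then $M$ and $N$ are $\psi(n)$-joinable.*

In each cycle, the initial development counts as a single step.

*Proof.* Choose a computable nondecreasing $e$ such that a $\Rrightarrow$-step from height at most $m$ ends at height at most $e(m)$. Put $n'=e(e(n))$ and $\psi(n)=\varphi(n')$.

Form the infinite diagram whose row 0 repeats the cycle of $M$. Its column 0 consists of the reduction $M\to_\beta^*N$, of length $k$, followed by repetitions of the cycle of $N$.

Suppose $J(s,t)\notin B$. Then some $J(s,t')$ with $t'\le t$ has height at most $e(n)$. This is clear if $J(s,0)\notin B$. Otherwise, some development in column $s$ leaves $B$. It does so from a term of height at most $n$, and the rest of that development is a $\Rrightarrow$-step.

Symmetrically, if $t\ge k$ and $J(s,t)\notin B'$, then some $J(s',t)$ with $s'\le s$ has height at most $e(n)$.

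Call $(s,t)$ *controlled* if there are $t'\le t$ and $s'\le s$ such that $J(s,t')$ and $J(s',t)$ have height at most $n'$. Theorem 15, applied to the subdiagram starting at $(s',t')$, bounds the height at a controlled point by $\psi(n)$.

The point $(0,k)$ is controlled. From a controlled point $(s,t)$ with $t\ge k$, move to $(s+1,t)$ if $J(s,t)\notin B$. Otherwise $J(s,t)\notin B'$, and we move to $(s,t+1)$. In either case, the term of height at most $e(n)$ found above has a neighbour of height at most $n'$ in the new column or row. So the new point is controlled. This defines an infinite walk through controlled points.

A development of all redexes leaves no residuals. Hence, after such a step in a row, the next row coincides with that row. By induction, every row eventually coincides with row 0, and similarly for columns. We can thus choose $s^*$, and then $t^*\ge k$, such that
$$J(s^*,k)=J(s^*,0)=M,\qquad J(s^*,t^*)=N.$$

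Stop the walk when it first reaches column $s^*$ or row $t^*$, and let $t_1$ be its last row. Each $(s^*,t)$ with $k\le t\le t_1$ is controlled, because its column starts with $M$ and its row was visited by the walk.

If the walk stops in column $s^*$, then both $M$ and $N$ reduce to $J(s^*,t_1)$ through controlled points. Otherwise $t_1=t^*$, and $M$ reduces to $N$ through controlled points. ∎

**Corollary 17.** *There is an algorithm which, given two recurrent terms, decides whether they are convertible.*

*Proof.* Find the two cycles by search, and let $n$ bound their heights. If the terms are convertible, each reduces to the other. By Lemma 16 with $B=B'=\emptyset$, they are convertible exactly when they are $\psi(n)$-joinable. ∎

### B. Certified extensions

A partial strategy $F$ is *joining* if any two convertible terms have $F$-paths to a common term. The same then holds for any finite set of convertible terms. By confluence, the empty partial strategy is joining.

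Let $G\supseteq F$ be a partial strategy, and call the terms of $\operatorname{dom}G\setminus\operatorname{dom}F$ *new*. A *certificate* for $G$ consists of a term $W$ and a bound $n$ on the heights in $\operatorname{dom}G$, such that:

- **(C1)** For each new $X$, we have $X\leadsto_GW$, and $X^\bullet\to_\beta^*W$ through terms of height at most $n$.
- **(C2)** For each $Y\in\operatorname{dom}F$, there is $W_Y$ with $Y\leadsto_FW_Y$, and $Y^\bullet\to_\beta^*W_Y$ through terms of height at most $n$.
- **(C3)** If $Y\in\operatorname{dom}F$ is $\psi(n)$-joinable with a new term, then $Y\leadsto_FW$.

These conditions are semidecidable.

**Lemma 18 (Soundness).** *If $F$ is joining and $G$ has a certificate, then $G$ is joining.*

*Proof.* All new terms lie in the conversion class $C$ of $W$, so only this class needs attention. Let $Z$ be the set of terms of $C$ with no $F$-path to a new term.

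The set $Z$ is closed under $F$-paths, and $F$-paths from $Z$ are $G$-paths. So any two terms of $Z$ can be joined by $G$-paths. Every term of $C\setminus Z$ has a $G$-path to $W$: follow an $F$-path to its first new term, then use (C1). Therefore $G$ is joining if $Z$ is empty, or if $Z$ meets $B=R_G(W)$.

Suppose neither holds. Since $W\notin Z$, the set $B$ contains a new term $X$. By (C1) there is a cycle
$$X\Rrightarrow X^\bullet\to_\beta^*W\leadsto_GX.$$
So $X$ is recurrent, and every term of $Z$ reduces to $X$. Such a reduction cannot be an $F$-path, and its first step that is not allowed starts in $\operatorname{dom}F$.

By Lemma 6, $Z$ contains an $F$-trap $B'$ with some $Y\in B'\cap\operatorname{dom}F$. By (C2) there is a cycle
$$Y\Rrightarrow Y^\bullet\to_\beta^*W_Y\leadsto_FY.$$

The sets $B$ and $B'$ are disjoint. All redexes are allowed at terms of height greater than $n$. The terms of such height in the two cycles lie in $B$ and $B'$, respectively, and $Y\to_\beta^*X$. Lemma 16 shows that $X$ and $Y$ are $\psi(n)$-joinable.

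Now (C3) gives $Y\leadsto_FW$. Hence $W\in Z$, a contradiction. ∎

**Lemma 19 (Existence).** *Let $F$ be joining and let $P,Q$ be convertible. There is a certified extension $G$ such that the $G$-runs from $P$ and $Q$ meet, and $P\in\operatorname{dom}G$ unless $P$ is normal.*

*Proof.* Choose $T$ with $P\leadsto_FT$ and $Q\leadsto_FT$. Choose $W$ reachable by $F$-paths from $T$, from $T^\bullet$, and from every term of $\operatorname{dom}F$ convertible with $P$. This choice need not be effective, as we are only proving existence.

Take three $F$-paths without repeated terms:

1. a path from $T$ to $W$;
2. a path from $P$ to $T$, cut where it first meets path 1;
3. a path from $Q$ to $T$, cut where it first meets path 1 or the cut path 2.

Together they form a tree directed towards $W$. Let $K$ be the first common term of the tree paths from $P$ and $Q$. It is one of the two cutting points, so $K\to_\beta^*T$.

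Extend $F$ by the choices of the tree at all terms from $P$ to $K$ and from $Q$ to $K$, including $K$. If $K=W$, and this term is neither normal nor in $\operatorname{dom}F$, choose any redex there. The resulting $G$ has the required runs and domain.

Each new $X$ has a $G$-path to $W$ along the tree. It also reduces to $T$, so $X^\bullet\to_\beta^*T^\bullet\to_\beta^*W$. For each $Y\in\operatorname{dom}F$, obtain $W_Y$ by joining $Y$ and $Y^\bullet$ with $F$-paths. Conditions (C1) and (C2) now hold for large $n$. Condition (C3) holds for every $n$, by the choice of $W$. ∎

**Theorem 20 (Church–Rosser strategy).** *The λ-calculus has a computable one-step Church–Rosser strategy, both for $\beta$ and for $\beta_v$.*

*Proof.* Enumerate all convertible pairs $(P,Q)$, including those with $P=Q$. Start from the empty partial strategy. For each pair in turn, search for a certified extension as in Lemma 19. The search terminates by that lemma, and the extension is joining by Lemma 18.

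The union of these partial strategies is computable and is defined on all non-normal terms. Its runs from any two convertible terms meet. ∎

## VII. Summing-up

We return to terms with choice. Let $\mathcal E$ consist of the pure terms and the *surface normal forms*, that is, the terms with no surface redex. It contains all values in CbV and all head normal forms in CbN.

The set $\mathcal E$ is decidable, and its terms have no ⊕-redex. It is stable, since reduction preserves purity and a deep step creates no surface redex.

**Theorem 21 (Main theorem).** *Each of $\Lambda_\oplus^{\mathtt{cbv}}$ and $\Lambda_\oplus^{\mathtt{cbn}}$ has a computable strategy $F$ with the following properties.*

1. *For all $\mathtt m$ and $\mathtt{Obs}$, the full $F$-sequence from $\mathtt m$ converges to $[\![\mathtt m]\!]_{\mathtt{Obs}}$.*
2. *The $F$-runs from any two β-convertible terms of $\mathcal E$ meet.*
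3. *Let $\mathtt m,\mathtt n$ be convertible under $\Rightarrow$, and put $\theta=[\![\mathtt m]\!]_{\{\mathcal E\}}(\mathcal E)$. For every $\varepsilon>0$, there are reductions $\mathtt m\Rightarrow^*\mathtt m'$ and $\mathtt n\Rightarrow^*\mathtt n'$, contracting only redexes chosen by $F$, such that*
$$\sum_M\min\big(\mathtt m'(\{M\}),\mathtt n'(\{M\})\big)>\theta-\varepsilon.$$

*Proof.* Let $F_1$ be the strategy of Theorem 11. Let $F_0$ be that of Theorem 20, transferred to β-reduction on terms with choice by reading $P\oplus Q$ as $zPQ$. Let $F$ be $F_0$ on $\mathcal E$ and $F_1$ elsewhere. Claim (2) follows from the stability of $\mathcal E$.

For (1), run $F$ and $F_1$ with the same coin tosses. The runs agree until they enter $\mathcal E$, say at $M$. If the $F_1$-run later reaches a term $N$ of a stable set $U$, then $M\to_\beta^*N$. By (2), the $F$-run reaches a reduct of $N$, which is in $U$. So $F$ reaches each stable set with at least the probability that $F_1$ does, and is universal.

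For (3), observe the β-conversion classes within $\mathcal E$. By equation (1), $\mathtt m$ and $\mathtt n$ have the same greatest limit on these classes. By claim (1) and monotone convergence, its total mass is $\theta$. Hence there are finitely many classes $C$, and a stage $k$ of the two full $F$-sequences, with
$$\sum_C\min(\mathtt m_k(C),\mathtt n_k(C))>\theta-\varepsilon.$$
In each of these classes, only finitely many terms occur in $\mathtt m_k$ and $\mathtt n_k$. By claim (2), their runs pass through a common term. Advance each such entry to that term. ∎

For programs that terminate almost surely, $\theta=1$. Convertible programs of this kind can thus be evaluated by $F$ to distributions on *terms* that are arbitrarily close in total variation, with no quotient by β-conversion.

## VIII. Conclusion and Discussion

### A. Summary

The greatest limit distribution of [10] exists for every set of observations. We have shown that one computable function from terms to redexes reaches it in the same generality. On pure terms this function is a Church–Rosser strategy, and in particular a cofinal one.

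### B. Discussion

*Cost.* Our strategies rely on exhaustive search, and we make no claim about their efficiency.

*Other runs.* Theorem 21(1) has no termination hypothesis. Theorem 21(3) concerns only the mass that reaches $\mathcal E$. We have not determined whether $\theta$ can be replaced there by the total mass of $\mathtt m$.

*The linear calculus.* We have not treated the third calculus of [10], $\Lambda_\oplus^!$. There an affine β-step can erase a surface redex, so Lemma 4 does not apply.

## Appendix

### Proof of Lemma 12

The argument is Coquand's removal of segments [6]. The finite interaction sequences satisfying the bounds form a decidable, finitely branching tree. It suffices to show that this tree has no infinite branch. It is then finite by König's lemma, and its height can be computed by search.

We show by induction on $d$ that no infinite interaction sequence has views of size at most $n$ and depths at most $d$. For $d=0$ this is clear. For $d>0$, suppose there is one, and call $[f(r),r]$ a *segment* when $r$ has depth $d$.

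No move after $r$ points into this segment. To see this, we check by induction on $k>r$ that $V(k)$ meets the segment at most in $r$. This holds for $V(r+1)$. If it holds up to $k$, then $f(k)$ lies outside the segment, because $f(k)=r$ would give depth $d+1$. It therefore holds for $V(k+1)=\{k\}\cup V(f(k))$.

It follows that no segment contains 0, and that two segments are nested or disjoint and have different left ends. So each segment lies in a maximal one. Since $V(r+1)=\{r\}\cup V(f(r))$, crossing a segment adds one element to the view. Thus at most $n$ maximal segments can follow one another without a gap.

Delete all segments. Infinitely many moves remain, and each remaining move other than 0 points to a remaining move. If $j<k$ are consecutive remaining moves, then $V(k)$ consists of $V(j+1)$ and the right ends of the maximal segments between them. By induction, the new view at $k$ is the set of remaining moves in $V(k)$.

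After renumbering, we obtain an infinite interaction sequence with views of size at most $n$ and depths at most $d-1$. This contradicts the induction hypothesis. ∎
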